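\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Per}{\operatorname{Per}}

\title[Shadowing and Periodic Orbits]{Shadowing and Periodic Orbits\\ in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

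\begin{abstract}
Koropecki and Pujals asked whether a homeomorphism of a closed manifold with the shadowing property must have a periodic point, and proved that this is so for surfaces. We show that the answer is negative even for smooth maps: every closed manifold of dimension at least four with vanishing Euler characteristic carries a $C^\infty$ diffeomorphism with the shadowing property, zero entropy and no periodic points. For zero entropy the dimension is optimal: we prove that a homeomorphism of a closed three-manifold with the shadowing property and zero entropy always has a periodic point.
\end{abstract}
\maketitle

\section{Introduction}

This article studies whether the shadowing property forces a homeomorphism, or a diffeomorphism, of a closed manifold to have a periodic orbit. Closed manifolds are assumed to be smooth, connected and of positive dimension.

Given a homeomorphism $f$ of a compact metric space, a \emph{$\delta$-pseudo-orbit} is a sequence $\{p_n\}_{n\in\Z}$ with $\dist(f(p_n),p_{n+1})<\delta$ for every $n$. It is \emph{$\e$-shadowed} if some point $p$ satisfies $\dist(f^n(p),p_n)\le\e$ for every $n$. The map has the \emph{shadowing property} if to each $\e>0$ corresponds a $\delta>0$ for which all $\delta$-pseudo-orbits are $\e$-shadowed.

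A classical use of shadowing is to produce periodic orbits. Periodic pseudo-orbits always exist, and for an expansive map the orbit shadowing one of them is unique, hence periodic. Without expansivity this fails, as adding machines on the Cantor set show. On manifolds, however, the standard sources of shadowing come with many periodic points. This is the case for hyperbolic diffeomorphisms and for $C^0$-generic homeomorphisms \cite{PP,GL}. Koropecki and Pujals \cite{KP} raised the question of whether shadowing on a connected manifold implies the existence of even one periodic orbit. They proved that it does on surfaces, by means of Brouwer's theory of plane homeomorphisms. They also constructed a smooth surface diffeomorphism with the shadowing property having one aperiodic chain transitive class.

Our first result is a positive answer in dimension three for maps of zero topological entropy. A \emph{quasi-attractor} is a chain transitive class which is a decreasing intersection of attractors. Every homeomorphism has one (see \S\ref{sec:conley}).

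\begin{theorem}\label{th:A}
Let $f$ be a homeomorphism of a closed three-manifold with the shadowing property and zero entropy. Then $f$ has a periodic point. In fact, $\ol{\Per(f)}$ contains every quasi-attractor.
\end{theorem}

Our main result is that in all higher dimensions the answer is negative, and that smoothness does not help.

\begin{theorem}\label{th:B}
Let $M$ be a closed manifold with $\dim M\ge4$ and $\chi(M)=0$. Then there is a $C^\infty$ diffeomorphism of $M$ with the shadowing property and without periodic points. It can be chosen with zero entropy and arbitrarily $C^\infty$-close to the identity.
\end{theorem}

This applies to $\mathbb{T}^4$, and to every closed manifold of odd dimension at least five. The condition on $\chi(M)$ is needed for any homeomorphism without periodic points to exist \cite{Fu}. Together, the two theorems settle the zero entropy problem on every closed manifold.

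\begin{corollary}\label{cor:class}
For a closed manifold $M$ the following are equivalent:
\begin{enumerate}
\item some homeomorphism of $M$ has the shadowing property, zero entropy and no periodic points;
\item some $C^\infty$ diffeomorphism of $M$ has these three properties;
\item $\dim M\ge4$ and $\chi(M)=0$.
\end{enumerate}
\end{corollary}

Indeed, an example of dimension one or two, multiplied by a Morse--Smale diffeomorphism, would give one of dimension three.

A diffeomorphism without periodic points is Kupka--Smale and is not Morse--Smale. So Theorem \ref{th:B} also shows that \cite[Theorem 1.4]{KP}, according to which a Kupka--Smale surface diffeomorphism with the shadowing property and finitely many periodic points is Morse--Smale, fails in every dimension greater than three. Our results do not decide whether a smooth diffeomorphism of a three-manifold with the shadowing property and \emph{positive} entropy must have a periodic point.

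A related local problem was considered earlier. A Lyapunov stable adding machine in the plane is a limit of periodic orbits \cite{BM,BS}, and Bell and Meyer \cite{BM} showed by an example that this fails in higher dimension. For Theorem \ref{th:B} one has to control all pseudo-orbits of the manifold, and the difficulty comes from the classes of saddle type. These classes are also the source of the obstruction in Theorem \ref{th:A}.

We now comment on the proofs. For Theorem \ref{th:A} we start, as \cite{KP} does, from Conley's theory and the Lefschetz formula. They show that each complementary domain of a small connected attractor, in a region free of periodic points, has first Betti number one. We then let two attractors grow with the level of a Lyapunov function until they become connected. This happens along a Cantor set, and produces a complementary domain with too much homology.

The map of Theorem \ref{th:B} is a limit of diffeomorphisms whose chain recurrent sets are finite unions of circles of periodic points. The first one comes from Asimov's round handle decompositions \cite{As}. At each step every circle is replaced by many circles of higher period. Breaking an orbit into small circles is reminiscent of Wilson's plugs \cite{Wi}, and the use of cyclic coverings of large degree in a fast approximation scheme goes back to Anosov and Katok \cite{AK} (it also appears in \cite{KP}). The main point is to obtain shadowing in a form which survives all later steps although no periodic orbit does. For this we combine a transversality condition of the type used in Morse--Bott theory \cite{Fr} with a degree argument in the spirit of covering relations \cite{ZG}.

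\section{Periodic orbits in dimension three: proof of Theorem \ref{th:A}}

In this section all coefficients are rational, and $H^*$ is \v{C}ech cohomology.

\subsection{Attractors and Lyapunov functions}\label{sec:conley}

Let $f$ be a homeomorphism of a closed manifold $M$, and $\CR(f)$ its chain recurrent set. A compact set $N$ is \emph{trapping} if $f(N)\subset\inter N$, and then $A=\bigcap_{n\ge0}f^n(N)$ is an \emph{attractor}, with basin $\bigcup_{n\geq 0} f^{-n}(N)$. We use the following facts from Conley's theory (see \cite{FM}).
\begin{itemize}
\item For each attractor $A$ there is a continuous $\ell_A\colon M\to[0,1]$ which equals $0$ on $A$, equals $1$ outside the basin, and decreases strictly along all other orbits.
\item There is a \emph{complete Lyapunov function}. This is a continuous $L\colon M\to\R$ with $L\circ f<L$ outside $\CR(f)$, which is constant on each chain transitive class, takes different values on different classes, and has $L(\CR(f))$ nowhere dense.
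\end{itemize}
If $t\notin L(\CR(f))$, then $\{L\le t\}$ is trapping. In particular, the set where $L$ attains its minimum is a quasi-attractor.

The next lemma is the standard argument of Fuller \cite{Fu}.

\begin{lemma}\label{lem:euler}
The cohomology of an attractor $A$ is finite-dimensional. If $A$ contains no periodic point, then $\chi(A)=0$.
\end{lemma}
\begin{proof}
The trapping set $N$ can be taken to be a polyhedron. By continuity of \v{C}ech cohomology, $H^i(A)$ is the direct limit of $H^i(N)$ under $(f|_N)^*$. Its dimension is therefore the number of nonzero eigenvalues of this map, with multiplicity. Periodic points in $N$ belong to $A$. If there are none, the Lefschetz numbers of all iterates of $f|_N$ vanish. Then the nonzero eigenvalues in even degrees coincide with those in odd degrees, with multiplicity.
\end{proof}

In particular an attractor has finitely many components, and each is an attractor of an iterate of $f$.

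\subsection{Chain transitive classes with zero entropy}

Shadowing and entropy enter only through the following known fact (compare \cite{Mo,LO}). We include its short proof.

\begin{lemma}\label{lem:zero}
If $f$ has the shadowing property and zero entropy, then every chain transitive class $K$ is minimal and totally disconnected.
\end{lemma}
\begin{proof}
Fix $\e>0$, the corresponding $\delta$, and $a\in K$. Let $m$ be the greatest common divisor of the lengths of the $\delta$-chains from $a$ to $a$. For $p\in K$, all $\delta$-chains from $a$ to $p$ have the same length modulo $m$, which we call $\phi(p)$. The function $\phi$ is locally constant, and $\phi\circ f=\phi+1$.

Suppose $\phi(p)=\phi(q)$. Every large multiple of $m$ is the length of a chain from $a$ to $a$. Hence there are two such chains, of a common length $n$, which pass at the same time through $p$ and $q$ respectively. If $\dist(p,q)>3\e$, then by shadowing their concatenations we see that the entropy is at least $(\log2)/n$. So the fibers of $\phi$ have diameter at most $3\e$. They are open and closed in $K$ and are cyclically permuted. Since $\e$ is arbitrary, the lemma follows.
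\end{proof}

\subsection{Complementary domains}

From now until the end of the section $\dim M=3$. We write $\Sp^3=\R^3\cup\{\infty\}$.

\begin{lemma}\label{lem:b1}
Identify with $\R^3$ an open ball of $M$ which contains no periodic point. Let $A$ be the intersection of a decreasing sequence of nonempty connected attractors contained in $\R^3$. Then $b_1(\Omega)\le1$ for every component $\Omega$ of $\Sp^3\sm A$.
\end{lemma}
\begin{proof}
The domain $\Omega$ is an increasing union of complementary domains of the attractors in the sequence. So we may assume that $A$ is a connected attractor. By Alexander duality and Lemma \ref{lem:euler}, $\Sp^3\sm A$ has finite-dimensional homology, $H_2(\Sp^3\sm A)=0$, and $\chi(\Sp^3\sm A)=\chi(A)=0$.

It follows that $M\sm A$ also has finitely many components. Each bounded component $\Omega$ of $\R^3\sm A$ is one of them, so it is invariant under an iterate of $f$. If $N$ is a trapping set for $A$, then $N\cup\Omega$ is trapping for this iterate, with attractor $A\cup\Omega\subset\R^3$. Hence $\chi(\Sp^3\sm(A\cup\Omega))=0$ too, and $\chi(\Omega)=0$. By subtraction the same holds for the component containing $\infty$. Finally, $\chi(\Omega)=1-b_1(\Omega)$.
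\end{proof}

The following lemma involves no dynamics.

\begin{lemma}\label{lem:touch}
Let $A\subset\Sp^3$ be compact, and let $K\subset A$ be a totally disconnected compact set with at least three points. Suppose that $G_1,G_2$ are disjoint connected open sets, that $A\cap\bd G_1\subset K$, and that there are continua $X_1,X_2$ with
\[K\subset X_i\subset A\cap\ol{G}_i\qquad(i=1,2).\]
Then $b_1(\Omega)\ge2$ for some component $\Omega$ of $\Sp^3\sm A$.
\end{lemma}
\begin{proof}
Let $D$ be the component of $\Sp^3\sm\ol{G}_1$ containing $G_2$, and let $S=\bd D\subset\bd G_1$. Since $K\subset\ol{G}_1\cap\ol{D}\subset S$, we have $S\cap A=K$.

We claim that $S\sm K$ is connected and nonempty. By Alexander duality, $\Sp^3\sm K$ is connected and has $H^1=0$. It is the union of the relatively closed sets $\ol D\sm K$ and $(\Sp^3\sm D)\sm K$, whose intersection is $S\sm K$. By the Mayer--Vietoris sequence it is enough to check that these two sets are connected. The first lies between $D$ and $\ol D$. The second is the union of the connected set $\ol G_1\sm K$ and the components $D'\ne D$ of $\Sp^3\sm\ol G_1$. Each $D'$ has a boundary point in $\ol G_1\sm K$, because $K$ does not separate $\Sp^3$. This proves the claim.

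Let $\Omega$ be the component of $\Sp^3\sm A$ containing $S\sm K$, and put
\[Y=\Sp^3\sm\Omega,\qquad Y_1=Y\sm D,\qquad Y_2=Y\cap\ol D.\]
Then $Y=Y_1\cup Y_2$ and $Y_1\cap Y_2=Y\cap S=K$. Since $K\subset X_i\subset Y_i$ and $X_i$ is connected, the image of the first map in the exact sequence
\[H^0(Y_1)\oplus H^0(Y_2)\to H^0(K)\to H^1(Y)\]
consists of the constant functions. Thus $b_1(\Omega)=\dim H^1(Y)\ge\dim H^0(K)-1\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

By Lemma \ref{lem:zero} it suffices to prove the next statement, in which shadowing plays no role.

\begin{theorem}\label{th:min}
Let $f$ be a homeomorphism of a closed three-manifold whose chain transitive classes are all minimal and totally disconnected. Then $\ol{\Per(f)}$ contains every quasi-attractor.
\end{theorem}
\begin{proof}
The hypothesis passes to iterates. Indeed, a class of $f^k$ lies in a class of $f$, which is a finite disjoint union of $f^k$-minimal sets. As $f^k$ is chain transitive on each of its classes, the class is one of these sets.

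Suppose that a point $p_1$ of a quasi-attractor $K_0$ lies in an open ball without periodic points, and identify this ball with $\R^3$. Let $\Lambda_j$ be attractors decreasing to $K_0$. The component of $\Lambda_j$ containing a given point of $K_0$ shrinks to that point. So for some $j$ the component $\Lambda$ containing $p_1$ lies in $\R^3$. Being infinite and minimal, $K_0$ has no isolated points, so $\Lambda$ contains a second point $p_2$ of $K_0$. For a larger $j$, the points $p_1,p_2$ lie in different components $A_1,A_2\subset\Lambda$ of $\Lambda_j$. Replacing $f$ by an iterate, we assume that $\Lambda,A_1,A_2$ are connected attractors of $f$. Let $N\subset\R^3$ be a trapping set for $\Lambda$.

Take a complete Lyapunov function $L_0\colon M\to[0,1]$. Then $L=L_0+2\ell_{A_1\cup A_2}$ is also a complete Lyapunov function. Write $N_t=N\cap\{L\le t\}$, and let
\[c=\inf\{t: A_1\cup A_2\text{ is contained in one component of }N_t\}.\]
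This is finite because $\Lambda$ is connected. The set $\{L<2\}$ lies in the union of the basins of $A_1$ and $A_2$, which are open and disjoint. So $c\ge2$, whereas $L\le1$ on $A_1\cup A_2$.

Choose $t_j\downarrow c$ with $t_j>c$ and $t_j\notin L(\CR(f))$. The set $N_{t_j}$ is trapping. Its component containing $A_1\cup A_2$ is mapped into itself, and the intersection of the forward iterates of that component is connected. So $A_1\cup A_2$ lies in a single component $A^j$ of the attractor of $N_{t_j}$, and $A^j$ is itself an attractor of $f$. The invariant continuum $A=\bigcap_jA^j\subset N_c\cap\inter N$ satisfies the hypothesis of Lemma \ref{lem:b1}. We show that it also satisfies that of Lemma \ref{lem:touch}, which is a contradiction.

Let $K=A\cap\{L=c\}$. If $p\in K$, then $L(f^{-1}(p))\le c=L(p)$, so $p$ is chain recurrent. Hence $K$ is a compact invariant subset of one chain transitive class. The set $A\sm K$ lies in the open set $O=\inter N\cap\{L<c\}$. Let $G_i$ be the component of $O$ containing $A_i$. We have $G_1\ne G_2$, since an arc in $O$ is contained in some $N_t$ with $t<c$. As $A$ is connected, $K$ is not empty. Thus $K$ is minimal and totally disconnected, and it is infinite because it contains no periodic point. Moreover $A\cap\bd G_1\subset A\sm O=K$.

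Let $X_i$ be the closure of the component of $A\sm K$ containing $A_i$. It is an invariant continuum contained in $A\cap\ol G_i$. By the boundary bumping theorem \cite[Chapter V]{Na}, the closure of every component of a proper open subset of a continuum meets the complement of that subset. So $X_i$ meets $K$, and by minimality $K\subset X_i$. All the hypotheses of Lemma \ref{lem:touch} hold.
\end{proof}

\section{A smooth example without periodic orbits: proof of Theorem \ref{th:B}}

In this section $M$ is a closed Riemannian manifold of dimension $d\ge4$ with $\chi(M)=0$, and $\Sp^1=\R/\Z$.

\subsection{Outline of the construction}

We work with diffeomorphisms that we call models. The chain recurrent set of a model is a finite union of circles, which are permuted and rotated by a rational angle. In the normal directions each circle is a topological sink, source or saddle, infinitely tangent to the identity.

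A model does not have the shadowing property, since pseudo-orbits can drift along the circles. Under a generic transversality condition (\S\ref{sec:models}) this is the only obstruction. More precisely, \emph{any} modification of the model in thin tubes around the circles which stops the drift has shadowing at a prescribed scale $\e$ (\S\ref{sec:shadow}). In \S\ref{sec:break} we stop the drift by a $C^\infty$-small perturbation which is again a model, with circles of much larger period. The new circles are null-homotopic in the old tubes, and this is what keeps pseudo-orbits from traveling along the tubes. In \S\ref{sec:limit} we iterate and pass to the limit.

\subsection{Round functions}

For $u+s=d-1$ let $\E_u=\Sp^1\times\R^u\times\R^s$. We write its points as $(\theta,v)=(\theta,x,y)$, and set
\[\|v\|=\max\{|x|,|y|\},\qquad Q=|y|^2-|x|^2,\qquad V=\big(0,\;e^{-1/|x|^2}x,\;-e^{-1/|y|^2}y\big).\]
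The vector field $V$ is smooth and complete, it vanishes to infinite order on $\Sp^1\times\{0\}$, and $dQ(V)<0$ elsewhere. Its flow has the form $\Phi^t(\theta,x,y)=(\theta,\varphi^t(x),\psi^t(y))$. Both $\varphi^t$ and $\psi^t$ are radial. As $t\to+\infty$, $|\varphi^t(x)|$ increases to $\infty$ if $x\ne0$, and $|\psi^t(y)|$ decreases to $0$.

A smooth function is \emph{round} if its critical set is a finite disjoint union of circles, each having a \emph{standard chart}. By this we mean an identification of a neighborhood of the circle with a neighborhood of $\Sp^1\times\{0\}$ in some $\E_u$, in which the function is $Q$ plus a constant. We use the same terminology in dimension three.

A round $u$-handle is a copy of $\Sp^1\times D^u\times D^s$ attached along $\Sp^1\times\bd D^u\times D^s$. Just as for ordinary handles, a decomposition of a compact manifold into round handles gives a round function whose critical circles are the cores $\Sp^1\times\{0\}$, and which has the boundary as a regular maximal level (see \cite{Mi}).

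\begin{theorem}[Asimov \cite{As}]\label{th:asimov}
A closed manifold of dimension at least four with zero Euler characteristic has a decomposition into round handles. Hence it carries a round function.
\end{theorem}

The other place where we need $d\ge4$ is the next lemma. Its first step is an instance of Asimov's method of merging two ordinary handles into a round one.

\begin{lemma}\label{lem:plug}
For every $u$ and $r>0$ there is a round function $\ell$ on $\E_u$ which equals $Q$ on $\{\|v\|\ge r/2\}$, and whose critical circles are all null-homotopic in $\E_u$.
\end{lemma}
\begin{proof}
We first decompose a three-dimensional solid torus into two round handles with null-homotopic cores. Start with a solid torus $W_0$. Attach a $2$-handle $D^2\times[-1,0]$ by gluing $\bd D^2\times[-1,0]$ to an annulus around a longitude. The result is a ball. Now attach a $1$-handle $D^2\times[0,1]$. One of its ends is the face $D^2\times\{0\}$ of the $2$-handle, and the other is glued to a disk $\Delta\subset\bd W_0$ disjoint from the annulus, so that the result is orientable. This gives a solid torus.

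Next remove $\inter(\frac12D^2)\times[-1,1)$. This only pushes in a disk of the boundary, so after rounding corners we still have a solid torus $W$. It is the union of $W_0$ and
\[H=\Sp^1\times\big([\tfrac12,1]\times[-1,1]\big),\]
and $H$ is attached along the product of $\Sp^1$ with the disjoint arcs $\{1\}\times[-1,0]$ and $[\frac12,1]\times\{1\}$. So $H$ is a round $1$-handle. Its core is homotopic in $W$ to a longitude of $W_0$, and also to $\bd\Delta$. Therefore the cores of $H$ and $W_0$ are both null-homotopic in $W$.

Take the corresponding round function, and identify $W$ with $\Sp^1\times D^2$. By uniqueness of collars, we may assume after adding a constant that the function is $|z|^2$ near the boundary, where $z\in D^2$. We obtain a round function $|z|^2+h(\theta,z)$ on $\Sp^1\times\R^2$, with $h$ compactly supported and with null-homotopic critical circles.

Since $u+s\ge3$, one of $u,s$ is at least $2$. Changing signs if necessary, we assume $s\ge2$ and write $v=(z,w)$ and $Q=|z|^2+Q'(w)$. Let $\beta$ be a compactly supported smooth function equal to $1$ on the unit ball, and put
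\[\ell=Q+\beta(w/a)\,h(\theta,z).\]
The $w$-gradient of $Q$ has norm $2|w|$. That of the second term vanishes for $|w|\le a$ and is $O(1/a)$ everywhere. So for large $a$ all critical points have $w=0$, and near $w=0$ we have $\ell=|z|^2+h+Q'$. Thus $\ell$ is round, its critical circles are null-homotopic, and $\ell=Q$ outside a compact set. Finally, replace $\ell$ by $b^2\ell(\theta,v/b)$ with $b$ small.
\end{proof}

\subsection{Models and transversality}\label{sec:models}

Let $L$ be a round function on $M$ with critical set $Z$, and fix standard charts with disjoint domains. For small $r$, let $U_r$ be the union of the sets $\{\|v\|<r\}$ in these charts, and let $\pi(\theta,v)=(\theta,0)$ be the projection to $Z$.

\begin{definition}
A \emph{model} is a $C^\infty$ diffeomorphism $f$ of $M$, together with $L$ and charts as above and constants $R>0$, $\tau>0$, $\alpha\in\Q$, such that:
\begin{enumerate}
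\item[(M1)] $f(Z)=Z$, and $L\circ f<L$ outside $Z$;
\item[(M2)] for each circle $C\subset Z$, the charts of $C$ and $f(C)$ have the same $u$, and in these charts $f(\theta,v)=\Phi^\tau(\theta+\alpha,v)$ for $\|v\|\le R$.
\end{enumerate}
We write $U=U_R$.
\end{definition}

Let $\E$ be the disjoint union of one copy of $\E_u$ for each circle of $Z$. We regard the chart domains as subsets of $\E$. Let $\sigma\colon\E\to\E$ send the copy of $C$ to the copy of $f(C)$ by $(\theta,v)\mapsto(\theta+\alpha,v)$. Then $\sigma$ has finite order $P$, and $F=\sigma\circ\Phi^\tau$ extends $f|_{\ol U}$ to $\E$. In particular $f^P$ is the identity on $Z$, and so $L\circ f=L$ on $Z$. For $t\notin L(Z)$ we have
\begin{equation}\label{eq:level}
f(\{L\le t\})\subset\{L<t\}.
\end{equation}
It follows that $\CR(f)=\Per(f)=Z$. Note also that $Z$ is the largest invariant subset of $\ol U$.

Given $N\ge1$ and circles $C_1,\dots,C_k$ of $Z$ with $k\ge2$ and $L(C_1)>\dots>L(C_k)$, consider tuples $w=(\theta_i,x_i,y_i)_{i=1}^k$, where the $i$-th entry is read in the chart of $C_i$. Define
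\[\Psi(w)=\Big(f^N(\theta_i,x_i,0),\ (\theta_{i+1},0,y_{i+1})\Big)_{i=1}^{k-1}\in(M\times M)^{k-1}.\]
We say that $w$ is a \emph{connection} if $\|(x_i,y_i)\|\le R$ for all $i$ and $\Psi(w)$ lies in the product of the diagonals. A connection describes a chain of heteroclinic orbits which leaves each intermediate circle with the angle at which it arrived.

\begin{definition}
A model is \emph{transverse} if, for all $N$ and $C_1,\dots,C_k$, the map $\Psi$ is transverse to the product of the diagonals at every connection.
\end{definition}

A transverse model remains one if $R$ is decreased.

\begin{lemma}\label{lem:trans}
Let $f$ be a model and $0<r<R$. There are diffeomorphisms $h$ supported in $U_r$, arbitrarily $C^\infty$-close to the identity, such that $h\circ f$ is a transverse model with the same $L$, charts, $\tau$ and $\alpha$.
\end{lemma}
\begin{proof}
Choose $R'<r_1<r_2<r$ with $f(\ol U_{R'})\subset U_{r_1}$ and $f(\ol U_{r_1})\subset U_{r_2}$. Let $\mathcal H$ be a small open neighborhood of the identity in the group of diffeomorphisms supported in $S=\ol U_{r_2}\sm U_{r_1}$. It is a Baire space, and for $h\in\mathcal H$ the map $g=h\circ f$ is a model with constant $R'$. There are countably many choices of $N,C_1,\dots,C_k$. For each of them transversality is an open condition on $h$, by compactness. We show that it is dense.

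Let $w$ be a connection for $g$. For $i<k$, the $g$-orbit of $(\theta_i,x_i,0)$ tends to the orbit of $C_i$ in the past and to that of $C_{i+1}$ in the future. Along it, $L$ is strictly decreasing and takes values in $(L(C_{i+1}),L(C_i))$. So these $k-1$ orbits are nonperiodic and pairwise disjoint. The $i$-th one must leave $\ol U_{r_1}$ within $N$ steps, and its first point $q_i$ outside $\ol U_{r_1}$ lies in $\inter S$.

Compose $g$ on the left with the flows of $d$ vector fields which are supported very near $q_i$ and span $T_{q_i}M$. This moves $g^N(\theta_i,x_i,0)$ in all directions, and does not affect the other entries of $\Psi(w)$. Doing so for every $i$, we get a family for which $\Psi$, as a function of $w$ and the parameters, is transverse at the given connection. The set of connections is compact, so finitely many vector fields suffice for all of them, and then for all small values of the parameters. By Sard's theorem, almost every small parameter has the required property.
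\end{proof}

\subsection{Shadowing of tight pseudo-orbits}\label{sec:shadow}

\begin{definition}
A sequence $\{p_n\}$ in $M$ is \emph{$\eta$-tight} for the model $f$ if
\[\dist\big(\pi(p_n),f^{n-m}(\pi(p_m))\big)\le\eta\quad\text{whenever } p_m,p_{m+1},\dots,p_n\in U.\]
\end{definition}

\begin{proposition}\label{pro:shadow}
Let $f$ be a transverse model and $\e>0$. Then the following holds for all small $\eta>0$. If $g$ is a homeomorphism which equals $f$ outside $U_\eta$ and whose orbits are all $\eta$-tight for $f$, then every $\eta$-tight $\eta$-pseudo-orbit of $g$ is $\e$-shadowed by an orbit of $g$.
\end{proposition}

\begin{proof}
Otherwise there are $\eta_j\to0$, and maps $g_j$ and pseudo-orbits $\{p^j_n\}_{n\in\Z}$ as in the statement, which are not $\e$-shadowed. By compactness of $M$, each $\{p_n^j\}$ already fails to be $\e$-shadowed on a finite interval of times. We pass to subsequences freely, and $j$ is always large. Since $g_j(U_{\eta_j})=f(U_{\eta_j})$ and the orbits of $g_j$ are $\eta_j$-tight, $g_j\to f$ uniformly. So $\{p^j_n\}$ is a pseudo-orbit of $f$ whose jumps tend to zero with $j$.

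Fix $r<R/2$ such that $\dist(p,\pi(p))<\e/4$ on $\ol U_r$.

\smallskip
\noindent\emph{Step 1: the pseudo-orbits converge to a connection.}
There is $\gamma>0$ with $L\circ f\le L-4\gamma$ outside $U_{R/2}$. Choose a finite set of values $t\notin L(Z)$ which meets every subinterval of $L(M)$ of length $\gamma$. By \eqref{eq:level}, our pseudo-orbits never cross these levels upwards. Each time $n$ with $p^j_n\notin U_{R/2}$ produces a downward crossing. So the number of such times is bounded independently of $j$.

We may therefore assume that these times form $k-1\ge0$ clusters of bounded length, whose mutual distances tend to infinity. Choose multiples $t_1<\dots<t_{k-1}$ of $P$, depending on $j$, within distance $P$ of the respective clusters. There is a multiple $T$ of $P$, independent of $j$, such that
\[p^j_n\in U_{r/2}\quad\text{if }|n-t_i|\ge T\text{ for all }i.\]
Indeed, otherwise we would find in the limit a point outside $U_{r/2}$ whose whole $f$-orbit lies in $\ol U_{R/2}$.

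Put $b_i=t_i-T$ and $a_{i+1}=t_i+T$ for $1\le i<k$. Choose multiples $a_1$ and $b_k$ of $P$ so that the pseudo-orbit is not $\e$-shadowed on $[a_1,b_k]$, and so that all the numbers $n_i=b_i-a_i$ tend to infinity with $j$. During each interval $[a_i,b_i]$ the pseudo-orbit stays in $U_{r/2}$.

We may assume that $p^j_{a_i}$ and $p^j_{b_i}$ converge. The first limit has its forward orbit in $\ol U_{r/2}$, and the second has its backward orbit there. By tightness they have the same projection, because $P$ divides $n_i$. So in the chart of some circle $C_i$,
\[p^j_{a_i}\to(\bar\theta_i,0,\bar y_i),\qquad p^j_{b_i}\to(\bar\theta_i,\bar x_i,0).\]
For $i<k$ we have $f^{2T}(\bar\theta_i,\bar x_i,0)=(\bar\theta_{i+1},0,\bar y_{i+1})$. This orbit leaves $U_{R/2}$, so $\bar x_i\ne0$ and $L(C_i)>L(C_{i+1})$. Thus, when $k\geq2$, the tuple $\bar w=(\bar\theta_i,\bar x_i,\bar y_i)_{i=1}^k$ is a connection.

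Treating the angles as real coordinates near $\bar w$, set
\[\Gamma(w)=\Big(f^{2T}(\theta_i,x_i,0)-(\theta_{i+1},0,y_{i+1})\Big)_{i=1}^{k-1}\in\R^{d(k-1)}.\]
Transversality says that $\Gamma$ is a submersion at $\bar w$. So there is a closed disk $B$ through $\bar w$ which $\Gamma$ maps diffeomorphically onto a closed ball centered at $0$, of radius $\mu$ say. (If $k=1$, take $B=\{\bar w\}$ and $\mu=1$, and omit $\Gamma$.) We take $B$ so small that every $w\in B$ satisfies $\|(x_i,y_i)\|<r$ and
\begin{equation}\label{eq:close1}
\dist\big(f^n(\theta_i,0,0),f^n(\bar\theta_i,0,0)\big)<\e/4\qquad(n\in\Z)
\end{equation}
for all $i$, and also, for $i<k$, $x_i\neq0$ and
\begin{equation}\label{eq:close2}
\dist\big(f^n(\theta_i,x_i,0),f^n(\bar\theta_i,\bar x_i,0)\big)<\e/2\qquad(0\le n\le2T).
\end{equation}

\smallskip
\noindent\emph{Step 2: passage near a circle.}
Let $G_j\colon\E\to\E$ be the homeomorphism equal to $g_j$ on $U_{\eta_j}$ and to $F$ elsewhere. It agrees with $g_j$ on $U$. The forward $G_j$-orbit of a point $p\in\ol U_r$ has three properties.
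\begin{enumerate}
\item[(a)] Once $|x|\ge\eta_j$, the orbit follows $F$ forever, and $|x|$ increases.
\item[(b)] In one step, $|y|$ is replaced by a number at most $\max\{|\psi^\tau(y)|,\eta_j\}$. This is because $G_j(U_{\eta_j})=F(U_{\eta_j})$.
\item[(c)] $\dist(\pi(G_j^n(p)),f^n(\pi(p)))\to0$ as $j\to\infty$, uniformly in $p$ and $n\ge0$.
\end{enumerate}
For (c), note that by (a) and (b) the times spent in $U$ form an initial interval. During that interval tightness applies. Afterwards the orbit follows $F$, which commutes with $\pi$ and has finite order on $Z$.

Fix $0<\rho<\min\{r,\mu/(2k)\}$. For $w\in B$ and $\xi=(\xi_1,\dots,\xi_k)$ with $|\xi_i|\le\rho$, write, in the copy of $\E_u$ belonging to $C_i$,
\[(\theta_i',x_i',y_i')=G_j^{n_i}(\theta_i,\xi_i,y_i).\]
By (b) and (c), $y_i'\to0$ and $\theta_i'-\theta_i\to0$ uniformly as $j\to\infty$. If $|\xi_i|=\rho$, then (a) shows that $x_i'=\varphi^{\tau n_i}(\xi_i)$ is a positive multiple of $\xi_i$ of norm greater than $r$. Hence
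\begin{equation}\label{eq:out}
\langle x_i'-x_i,\xi_i\rangle>0\quad\text{when }|\xi_i|=\rho.
\end{equation}

\smallskip
\noindent\emph{Step 3: gluing the passages.}
On the product of $B$ and the balls $|\xi_i|\le\rho$, consider the continuous map
\[\Gamma_j(w,\xi)=\Big(\big(f^{2T}(\theta_i',x_i,y_i')-(\theta_{i+1},\xi_{i+1},y_{i+1})\big)_{i=1}^{k-1},\ \big(x_i'-x_i\big)_{i=1}^k\Big).\]
Its first component differs from $\Gamma(w)$ by at most $k\rho+o(1)<\mu$. Together with \eqref{eq:out}, this shows that the linear homotopy from $\Gamma_j$ to $(w,\xi)\mapsto(\Gamma(w),\xi)$ has no zero on the boundary. The latter map has degree $\pm1$ over $0$, so $\Gamma_j$ has a zero $(w,\xi)$.

At this zero, $G_j^{n_i}$ maps $(\theta_i,\xi_i,y_i)$ to $(\theta_i',x_i,y_i')$. Since $|x_i|<r$, properties (a) and (b) show that this orbit segment stays in $\ol U_r$. So it is a segment of a $g_j$-orbit. For $i<k$, the map $f^{2T}$ sends its last point to the first point of the next segment. The intermediate iterates stay away from $Z$, uniformly in $j$, because $x_i\ne0$ on the compact set $B$. So $g_j=f$ along them. We have found a single $g_j$-orbit, which we index by $[a_1,b_k]$.

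During $[a_i,b_i]$, this orbit and $\{p^j_n\}$ both lie in $\ol U_r$. By (c), tightness and \eqref{eq:close1}, their projections are within $\e/4+o(1)$ of each other. So their distance is at most $3\e/4+o(1)$. During $[b_i,a_{i+1}]$ their distance is at most $\e/2+o(1)$, by \eqref{eq:close2}. Thus $\{p^j_n\}$ is $\e$-shadowed on $[a_1,b_k]$, a contradiction.
\end{proof}

\subsection{Breaking the circles}\label{sec:break}

\begin{proposition}\label{pro:break}
Let $f$ be a model, $0<\eta<R$ and $n\in\N$. Arbitrarily $C^\infty$-close to $f$ there is a transverse model $g$ such that:
\begin{enumerate}
\item $g=f$ outside $U_\eta$, and the circles of $g$ lie in $U_\eta$;
\item $g$ has no periodic point of period at most $n$;
\item for some $\delta>0$, every $\delta$-pseudo-orbit of $g$ is $\eta$-tight for $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose, in this order, a small $r>0$, a large integer $m$ with $m\alpha\in\Z$, and a small $\lambda>0$.

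For each $u$ let $\ell$ be given by Lemma \ref{lem:plug}. Using a partition of unity, choose a vector field $Y$ on $\E_u$ such that $d\ell(Y)<0$ off the critical circles, $Y=V$ on $\{\|v\|\ge r\}$, and near each critical circle $Y$ is the field $V$ of a standard chart of that circle. Fix a smooth function $\beta(v)$ with values in $[0,1]$, equal to $1$ for $\|v\|\le1$ and to $0$ for $\|v\|\ge2$, and let $\beta_r(v)=\beta(v/r)$. Let $\kappa(\theta,v)=(m\theta,v)$, and define on each component of $\E$
\[X=\big(\tau(1-\beta_r)+\lambda\beta_r\big)\,\kappa^*Y .\]
Since $\kappa^*V=V$, we have
\[X-\tau V=-\tau\beta_rV+\lambda\beta_r\,\kappa^*Y.\]
The first term tends to zero in the $C^\infty$ topology as $r\to0$, because $V$ vanishes to infinite order on $Z$. Once $r$ and $m$ are fixed, the second term tends to zero with $\lambda$. Also $X$ is invariant under $\sigma$, since $m\alpha\in\Z$.

Let $X^1$ be the time-one map of $X$. For small $r$ we have $3r<\eta$, and $\sigma\circ X^1=F$ outside $U_{3r}$. So the map $g_0$ equal to $\sigma\circ X^1$ on $U$ and to $f$ elsewhere is a diffeomorphism, as $C^\infty$-close to $f$ as we wish.

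\smallskip
\noindent\emph{The map $g_0$ is a model.}
Let $L'=L(C)+\ell\circ\kappa$ on the component of $U$ containing $C$, and $L'=L$ elsewhere. Each critical circle of $\ell$ is null-homotopic, so a tubular neighborhood of it lifts under $\kappa$ to $m$ disjoint copies. Hence $L'$ is round, with the lifted standard charts, and its critical circles lie in $U_r$. On $\E$, the function $L'$ is $\sigma$-invariant and decreases strictly along $X$ off its critical circles. Outside $U$ we have $L'=L$ and $L'\circ g_0=L\circ f$. This gives (M1). The map $\sigma$ permutes the new circles and is the identity in their charts, while $X=\lambda V$ in these charts. So (M2) holds with constants $\lambda$ and $0$ in place of $\tau$ and $\alpha$, and with a small radius.

\smallskip
\noindent\emph{The map $g_0$ satisfies \textup{(3)}.}
Since the critical circles of $\ell$ are null-homotopic, there is a compactly supported smooth function $\zeta$ on $\E_u$ with $d\zeta=d\theta$ near them. The function $(d\theta-d\zeta)(Y)$ has compact support, disjoint from these circles. So for a large constant $D$, the two functions
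\[J_\pm=\pm(\theta-\zeta)+D\ell\]
on the universal covering $\R\times\R^{d-1}$ satisfy $dJ_\pm(Y)<0$ off the lifted circles. They are constant on each lifted circle, and $J_\pm(\theta+1,v)=J_\pm(\theta,v)\pm1$. Choose $t$ so that neither function takes a value in $t+\Z$ on a lifted circle.

Consider the time-one map of $\kappa_*X$, which is a positive multiple of $Y$, lifted to this covering. It sends $\{J_\pm\le t+i\}$ into $\{J_\pm<t+i\}$ for every $i\in\Z$. By periodicity and compactness, its pseudo-orbits in $\{\|v\|\le R\}$ with small enough jumps cannot cross any of these levels upwards. Along such a pseudo-orbit, $J_+$ and $J_-$ therefore increase by at most $1$. So $\theta$ changes by at most
\[D'=1+2\max|\zeta|+2D\max_{\|v\|\le R}|\ell|.\]
The admissible size of the jumps depends on $\lambda$, but $D'$ depends on neither $m$ nor $\lambda$. We take the largest $D'$ over all $u$.

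Now let $p_0,\dots,p_N\in U$ be a piece of a $\delta$-pseudo-orbit of $g_0$, with $\delta$ small. Then $\sigma^{-i}(p_i)$ is a pseudo-orbit of $X^1$ with small jumps, in one component of $\E$. Applying the previous paragraph to a lift of its image under $\kappa$, we see that its angle changes by at most $D'/m$. As $\sigma$ has finite order and equals $f$ on $Z$, this gives (3), provided that $m$ was chosen large enough.

\smallskip
\noindent\emph{Raising the periods.}
Compose $g_0$ on the left with the diffeomorphism given in each new chart by $(\theta,v)\mapsto(\theta+\beta_{r'}(v)/q,v)$, and by the identity elsewhere. Here $r'$ is small and fixed, and $q>n$ is a large integer. This diffeomorphism preserves $L'$, so the composition is a model with angle $1/q$. All its periods are multiples of $q$. Finally apply Lemma \ref{lem:trans} to make it transverse. Both perturbations are arbitrarily small and take place near the new circles, so (1) holds. Property (3) is preserved by $C^0$-small perturbations, with $\delta/2$ in place of $\delta$.
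\end{proof}

\subsection{Construction of $f$}\label{sec:limit}

By Theorem \ref{th:asimov} there is a round function $L$ on $M$. Take a vector field along which $L$ decreases strictly off the critical circles, and which equals $V$ in standard charts near them. Its time-$\tau$ map is a model, close to the identity when $\tau$ is small. By Lemma \ref{lem:trans} there is a transverse model $f_1$ arbitrarily close to the identity. Fix a complete metric on $\operatorname{Diff}^\infty(M)$, and a small closed ball $\mathcal B_1$ centered at $f_1$.

Suppose we have a transverse model $f_n$, with circles $Z^n$, tubes $U^n_r\subset U^n$ and projection $\pi_n$, and a closed ball $\mathcal B_n$ centered at $f_n$. Decrease the radius of $U^n$ so that $\dist(p,\pi_n(p))<1/n$ on $U^n$ and, if $n>1$, so that $U^n\subset U^{n-1}_{\eta_{n-1}}$. Let $\eta_n<1/n$ be given by Proposition \ref{pro:shadow} for $f_n$ and $\e=1/n$. Consider the following conditions on a diffeomorphism $g$:
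\begin{enumerate}
\item[(i$_n$)] $\CR(g)\subset U^n$;
\item[(ii$_n$)] $g$ has no periodic point of period at most $n$;
\item[(iii$_n$)] for some $\delta>0$, every $\delta$-pseudo-orbit of $g$ is $\eta_n$-tight for $f_n$.
\end{enumerate}
All three are $C^0$-open; for the first, this is the upper semicontinuity of the chain recurrent set. The first holds for $f_n$. So Proposition \ref{pro:break} gives a transverse model $f_{n+1}\in\inter\mathcal B_n$ which satisfies all three, equals $f_n$ outside $U^n_{\eta_n}$, and has $Z^{n+1}\subset U^n_{\eta_n}$. Choose a closed ball $\mathcal B_{n+1}\subset\mathcal B_n$ centered at $f_{n+1}$, of radius less than $1/n$, on which the three conditions hold.

The sequence $f_n$ converges to a $C^\infty$ diffeomorphism $f\in\mathcal B_1$ which satisfies (i$_n$), (ii$_n$) and (iii$_n$) for every $n$. In particular $f$ has no periodic points.

Since the tubes are nested, $f=f_n$ outside $U^n_{\eta_n}$. By (iii$_n$) there is $\delta_n\in(0,\eta_n)$ such that all $\delta_n$-pseudo-orbits of $f$, and in particular its orbits, are $\eta_n$-tight for $f_n$. Proposition \ref{pro:shadow}, applied to the model $f_n$ and to $g=f$, shows that every $\delta_n$-pseudo-orbit of $f$ is $1/n$-shadowed by an orbit of $f$. Thus $f$ has the shadowing property.

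Finally, let $p\in\CR(f)$. Its orbit lies in $U^n$ and is $\eta_n$-tight, so
\[\dist\big(f^i(p),f_n^i(\pi_n(p))\big)<2/n\qquad\text{for all }i\ge0.\]
Since $f_n$ has finite order on $Z^n$, the cardinality of an $(i,5/n)$-separated subset of $\CR(f)$ is bounded independently of $i$. So the entropy of $f$ on $\CR(f)$, which is the entropy of $f$, is zero. This completes the proof of Theorem \ref{th:B}.\qed

\end{document}
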